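\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Decay inside the light cone]{Decay inside the light cone for the good Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz, Poblete and Pozo stated that small solutions of the generalized good Boussinesq equation tend to zero in the energy norm on $|x|<Ct/\log^2t$, for every power $p>1$. Their proof relies on a smoothing estimate which we show to be false. We give a short proof of their statement for $p\ge5$, on the larger region $|x|<ct$, $c<1$. For $1<p<5$ we do not recover the statement in full. In that range, a single Virial identity gives the limit outside a set of times of finite logarithmic measure, and uniform decay of $u$ without exceptional times.
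\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns real solutions of the generalized good Boussinesq equation $\partial_t^2u+\px^4u-\px^2u+\px^2f(u)=0$ on the line. In the variables $\vec u=(u_1,u_2)$, with $u_1=u$, it reads
\begin{equation}\label{B}
\partial_tu_1=\px u_2,\qquad \partial_tu_2=\px\big(u_1-\px^2u_1-f(u_1)\big).
\end{equation}
The nonlinearity is smooth (our arguments use only $f\in C^1$), and for some $p>1$,
\begin{equation}\label{f}
f(0)=0,\qquad |f'(s)|\lesssim|s|^{p-1}\quad\text{for }|s|<1.
\end{equation}
We write
\[
F(s):=\int_0^sf,\qquad \rho:=u_1^2+(\px u_1)^2+u_2^2.
\]
We take from \cite{Linares,Liu1} the standard Cauchy theory. If $\ve$ is small and $\|\vec u(0)\|_{H^1\times L^2}<\ve$, then the solution belongs to $C(\R;H^1\times L^2)$ and conserves $\int(\frac12\rho-F(u_1))$. As a consequence,
\begin{equation}\label{small}
\|u_1(t)\|_{L^\infty}\le\|\vec u(t)\|_{H^1\times L^2}\le2\ve\qquad\text{for all }t.
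\end{equation}

Theorem 1.1 of Mu\~noz, Poblete and Pozo \cite{MPP} asserts that, for $\ve$ small and any $C>0$,
\begin{equation}\label{claim}
\lim_{t\to+\infty}\|\vec u(t)\|_{(H^1\times L^2)(I(t))}=0,\qquad I(t):=\Big(-\frac{Ct}{\log^2t},\frac{Ct}{\log^2t}\Big).
\end{equation}
Our aim was a simpler proof of \eqref{claim} for all $p>1$. \textbf{We fall short of this aim when $1<p<5$.} The argument of \cite{MPP} contains an error, explained in Subsection \ref{gap}, and for these powers we know neither a proof of \eqref{claim} nor a counterexample.

\subsection{Main results}
The first theorem holds for every power.

\begin{theorem}\label{T1}
Let $p>1$ and $0<c<1$. There is $\ve>0$ such that every solution of \eqref{B} with $\|\vec u(0)\|_{H^1\times L^2}<\ve$ has the following properties.
\begin{enumerate}
\item[(i)] There is a set $Z\subset[1,\infty)$ with $\int_Zdt/t<\infty$ such that
\[
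\lim_{t\to+\infty,\ t\notin Z}\|\vec u(t)\|_{(H^1\times L^2)(-ct,ct)}=0.
\]
\item[(ii)] If $t_n\to+\infty$ and $|x_n|\le ct_n$, then $\vec u(t_n,\cdot+x_n)\rightharpoonup0$ weakly in $H^1\times L^2$. In particular,
\[
\lim_{t\to+\infty}\|u_1(t)\|_{L^\infty(-ct,ct)}=0.
\]
\end{enumerate}
\end{theorem}

The second theorem removes the exceptional set in two cases.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, with $\ve$ possibly smaller, assume that
\[
\text{\rm(a)}\ \ p\ge5,\qquad\text{or}\qquad\text{\rm(b)}\ \ \sup_{t\ge0}\|\vec u(t)\|_{H^{3/2}\times H^{1/2}}<\infty.
\]
Then
\begin{equation}\label{full}
\lim_{t\to+\infty}\|\vec u(t)\|_{(H^1\times L^2)(-ct,ct)}=0.
\end{equation}
\end{theorem}

\begin{remark}
For each $C$ we have $I(t)\subset(-t/2,t/2)$ when $t$ is large. The choice $c=1/2$ therefore gives \eqref{claim} in cases (a) and (b), with $\ve$ independent of $C$. Negative times are covered by the symmetry $\vec u(t)\mapsto(u_1,-u_2)(-t)$.
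\end{remark}

The closest earlier work is \cite{MPP}. The localized momentum used below is their first Virial functional, which goes back to Martel and Merle \cite{MM} and to Kowalczyk, Martel and Mu\~noz \cite{KMM}. The passage from integrability in time to a limit also follows \cite{KMM}. The identity with a moving center appears in Li, Ohta, Wu and Xue \cite[Lemma 6.2]{LOWX}.

Our simplification is to keep the width of the weight fixed and let its center follow an arbitrary curve of speed less than one. This removes the time dependent scale and the logarithms of \cite{MPP}. Averaging over straight lines gives (i), through a minimal velocity estimate of the kind used in scattering theory \cite{SS}. A broken line through the points $(t_n,x_n)$ gives (ii).

Case (a) follows from small data scattering. For high powers and localized data this was studied in \cite{LS,Liu2}. For pure powers $p\ge5$ in the energy space it is stated by Chen, Guo and Shao \cite[Theorem 1.3]{CGS}, so we claim no novelty for that range. Since the one dimensional Strichartz estimates lose a factor at zero frequency (see \cite{LWZ}), we include a direct proof under \eqref{f}. It adapts the linear estimates of Kenig, Ponce and Vega \cite{KPV}. Case (b) uses the localized energy of \cite[Section 5]{MPP}.

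\subsection{The gap in the earlier proof}\label{gap}
Numbers refer to the arXiv version of \cite{MPP}. Section 4 there differentiates
\[
\mathcal I_+=\int\phi\,\px u_1\,u_2,\qquad\mathcal I_-=-\int\px(\phi u_1)\,u_2,
\]
for a positive weight $\phi$. The derivative of $\mathcal I_-$ contains
\[
\int\px(\phi u_1)\,\px^3u_1=-\int\phi\,(\px^2u_1)^2+\text{lower order terms},
\]
but in \cite[(4.5)]{MPP} the leading term has a plus sign. With the correct sign, the top order terms of $\mathcal I_+'$ and $\mathcal I_-'$ cancel. They must do so, because $\mathcal I_++\mathcal I_-=-\int\px\phi\,u_1u_2$. Thus both identities control only the \emph{difference} $\int\phi((\px^2u_1)^2-(\px u_2)^2)$.

Corollary 4.1 of \cite{MPP} claims that the \emph{sum} is integrable in time, and the proof of \eqref{claim} depends on it. Lemma \ref{false} below shows that this corollary fails already for $f=0$. The separate argument for bounded intervals, \cite[Corollary 3.1]{MPP}, yields only weak convergence in $H^1$.

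\begin{remark}
Heuristically, a wave packet of frequency $N$ has speed about $2N$, so it contributes only $O(1/N)$ to the Virial integral while crossing the cone. We cannot exclude that, for $p<5$, the nonlinearity sends energy back through $I(t)$ infinitely often at ever higher frequencies. The recent stability theorem \cite{BCDM} has the same form as Theorem \ref{T1}: the local energy is integrable in time, while the limit is stated for a weaker norm.
\end{remark}

\subsection{Organization of this paper}
Section \ref{S2} contains the Virial estimate, and Section \ref{S3} deduces Theorem \ref{T1} from it. Section \ref{S4} treats the linear flow. Theorem \ref{T2} is proved in Section \ref{S5}.

\section{A Virial identity along curves}\label{S2}

Fix $c\in(0,1)$ and set
\[
\sigma:=\frac{1+c}2,\qquad L:=\frac4{\sqrt{1-\sigma}},\qquad\psi(x):=\tanh\Big(\frac xL\Big).
\]
Then $\psi'>0$ and $\psi'''\le4L^{-2}\psi'=\frac{1-\sigma}4\psi'$.

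\begin{lemma}\label{virial}
If $\ve$ is small enough, then for every Lipschitz function $y$ with $|y'|\le\sigma$,
\begin{equation}\label{V}
\int_0^\infty\!\!\int\psi'(x-y(t))\,\rho(t,x)\,dx\,dt\le\frac{16\,\ve^2}{1-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{B},
\[
\partial_t(u_1u_2)=\tfrac12\px\big(u_1^2+u_2^2+3(\px u_1)^2-\px^2(u_1^2)\big)-u_1\px f(u_1),
\]
and $u_1\px f(u_1)=\px(u_1f(u_1)-F(u_1))$. Evaluate $\psi$ and its derivatives at $x-y(t)$, and put $\mathcal I(t):=\int\psi\,u_1u_2$. Integration by parts gives, for almost every $t$,
\begin{equation}\label{id}
\begin{aligned}
\mathcal I'={}&-\int\psi'\Big(\tfrac12u_1^2+\tfrac12u_2^2+\tfrac32(\px u_1)^2+y'u_1u_2\Big)\\
&+\frac12\int\psi'''u_1^2+\int\psi'\big(u_1f(u_1)-F(u_1)\big).
\end{aligned}
\end{equation}
To justify this in the energy space, mollify \eqref{B} in $x$, treating $\px f(u_1)\in C(\R;L^2)$ as a source term. All terms of the identity, integrated in time, are continuous in $H^1\times L^2$ and in the source, so they pass to the limit.

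We have $|y'u_1u_2|\le\frac\sigma2(u_1^2+u_2^2)$. Each of the last two terms in \eqref{id} is at most $\frac{1-\sigma}8\int\psi'u_1^2$: the first by the choice of $L$, and the second by \eqref{f} and \eqref{small}, for $\ve$ small. Hence
\[
\mathcal I'\le-\frac{1-\sigma}4\int\psi'\rho.
\]
Since $|\mathcal I|\le2\ve^2$, integration in time proves \eqref{V}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{Straight lines}
For $t\ge1$ and $|x|\le\sigma t$,
\[
\int_{-\sigma}^\sigma\psi'(x-\theta t)\,d\theta=\frac{\psi(x+\sigma t)-\psi(x-\sigma t)}t\ge\frac{\psi(\sigma)}t.
\]
Apply \eqref{V} to $y(t)=\theta t$ and integrate in $\theta$. This gives
\begin{equation}\label{cone}
\int_1^\infty m(t)\,\frac{dt}t\lesssim\ve^2,\qquad m(t):=\int_{|x|<\sigma t}\rho(t,x)\,dx.
\end{equation}
Choose $T_n\uparrow\infty$, $T_n\ge 1$, with $\int_{T_n}^\infty m\,dt/t\le4^{-n}$, and let
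\[
Z:=\bigcup_{n\ge1}\{t\ge T_n:\ m(t)>2^{-n}\}.
\]
Chebyshev's inequality gives $\int_Zdt/t\le\sum2^{-n}$. If $t\ge T_n$ and $t\notin Z$, then $m(t)\le2^{-n}$. This proves (i).

\subsection{Broken lines}
For (ii), it is enough to show that every subsequence has a further subsequence converging weakly to zero. We may therefore assume that $t_n$ increases so fast that
\[
|x_{n+1}-x_n|\le c(t_{n+1}+t_n)\le\sigma(t_{n+1}-t_n).
\]
Let $y$ be the piecewise affine function with $y(t_n)=x_n$, constant before $t_1$. Then $|y'|\le\sigma$. For $\zeta\in C_c^\infty(\R)$ and $j=1,2$, set
\[
h_j(t):=\int\zeta(x-y(t))\,u_j(t,x)\,dx.
\]
By Cauchy--Schwarz and \eqref{V}, $h_j\in L^2(0,\infty)$. Moreover,
\[
h_1'=-\int\zeta'\,(y'u_1+u_2),\qquad h_2'=-\int\zeta'\,\big(y'u_2+u_1-f(u_1)\big)+\int\zeta'''u_1,
\]
and both are bounded by \eqref{small}. A square integrable Lipschitz function tends to zero, so $h_j(t_n)\to0$. Together with \eqref{small}, this is the asserted weak convergence.

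Evaluation at the origin is continuous on $H^1$, so $u_1(t_n,x_n)\to0$. Since the points $(t_n,x_n)$ were arbitrary, the decay is uniform on $(-ct,ct)$. \qed

\section{Two results on the linear flow}\label{S4}

Let $\jb\xi:=(1+\xi^2)^{1/2}$, $\Lambda:=(1-\px^2)^{1/2}$ and $\omega(\xi):=\xi\jb\xi$. Denote by $S_\pm(t)$ the Fourier multiplier $e^{\pm it\omega(\xi)}$. The functions $w_\pm:=\Lambda u_1\pm u_2$ satisfy $\partial_tw_\pm=\pm\px\Lambda w_\pm\mp\px f(u_1)$, that is,
\begin{equation}\label{duh}
w_\pm(t)=S_\pm(t)\Big(w_\pm(0)\mp\int_0^tS_\pm(-s)\,\px f(u_1(s))\,ds\Big).
\end{equation}
We call \emph{unit wave} any function $\Lambda^{-1}S_\pm(t)g$ with $\|g\|_{L^2}\le1$.

\begin{lemma}\label{quintic}
For all unit waves $a$ and $b$, one has $\|a^4\px b\|_{L^1_tL^2_x}\lesssim1$.
\end{lemma}

We use two classical facts \cite[Chapter VIII]{Stein}. The first is van der Corput's lemma. On an interval, $|\int e^{i\Phi}|\lesssim\mu^{-1/2}$ if $|\Phi''|\ge\mu$, and $|\int e^{i\Phi}|\lesssim\mu^{-1}$ if $\Phi'$ is monotone and $|\Phi'|\ge\mu$. The second is the Hardy--Littlewood--Sobolev inequality: convolution with $|s|^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$.

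\begin{proof}
After a reflection in $x$, we may assume $a=\Lambda^{-1}S_+(t)g$. Replace $x$ by $x-t$ in both waves, which preserves the $L^1_tL^2_x$ norm. The phase of $a$ becomes $\Omega:=\omega-\xi$, and that of $b$ becomes $\tilde\Omega:=\pm\omega-\xi$. From $\omega'=(1+2\xi^2)/\jb\xi$ and $\omega''=\xi(3+2\xi^2)/\jb\xi^3$,
\begin{equation}\label{phase}
\frac{\xi^2}{\jb\xi}\le\Omega'\le\frac{2\xi^2}{\jb\xi},\qquad|\Omega''|\ge\frac{2|\xi|}{\jb\xi},\qquad|\tilde\Omega'|\ge\Omega'.
\end{equation}
Let $h$ be the datum of $b$. Since $\tilde\Omega$ is strictly monotone, we can change variables to $\tau=\tilde\Omega(\xi)$ and use Plancherel's theorem in $t$. For every $x$,
\begin{equation}\label{kato}
\int|\px b(t,x)|^2dt=\int\frac{\xi^2|\hat h(\xi)|^2}{\jb\xi^2|\tilde\Omega'(\xi)|}\,d\xi\le1.
\end{equation}

For $N\in2^{\mathbb Z}$, let $a_N$ and $g_N$ be the parts of $a$ and $g$ with frequencies $N\le|\xi|<2N$. We claim that $K_N(t,x):=\int_{N\le|\xi|<2N}e^{i(x\xi+t\Omega(\xi))}d\xi$ satisfies
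\begin{equation}\label{K}
|K_N|\lesssim\Big(\frac{\jb N}{N|t|}\Big)^{1/2},\qquad|K_N|\lesssim\Big(\frac N{|x|}\Big)^{1/2}.
\end{equation}
The first bound follows from \eqref{phase} and van der Corput's lemma. It implies the second when $|x|\le16|t|N^2/\jb N$. Otherwise $x+t\Omega'$ is monotone on each of the two intervals and has modulus at least $|x|/2$. Then $|K_N|\lesssim\min(N,|x|^{-1})\le(N/|x|)^{1/2}$.

Let $T$ be the map $g\mapsto\Lambda a_N$. Up to a constant, $TT^*$ is convolution with $K_N$ in $(t,x)$. By \eqref{K} and the Hardy--Littlewood--Sobolev inequality, it maps $L^{4/3}_tL^1_x$ to $L^4_tL^\infty_x$ with norm $O((\jb N/N)^{1/2})$. Likewise it maps $L^{4/3}_xL^1_t$ to $L^4_xL^\infty_t$ with norm $O(N^{1/2})$. Taking square roots and using the factor $\Lambda^{-1}$,
\[
N^{1/4}\|a_N\|_{L^4_tL^\infty_x}+N^{-1/4}\|a_N\|_{L^4_xL^\infty_t}\lesssim\|g_N\|_{L^2}.
\]
Put $A:=\sup_NN^{1/4}|a_N|$ and $B:=\sup_NN^{-1/4}|a_N|$. Since $\sum_N\|g_N\|_{L^2}^4\le1$, we get $\|A\|_{L^4_tL^\infty_x}+\|B\|_{L^4_xL^\infty_t}\lesssim1$. Summing two geometric series, as in Hedberg's inequality \cite{Hedberg}, gives
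\[
|a|\le\sum_N\min\big(N^{-1/4}A,\,N^{1/4}B\big)\lesssim(AB)^{1/2}.
\]
By H\"older's inequality and \eqref{kato},
\[
\begin{aligned}
\|a^4\px b\|_{L^1_tL^2_x}&\lesssim\|A^2\|_{L^2_tL^\infty_x}\|B^2\px b\|_{L^2_{t,x}}\\
&\le\|A\|^2_{L^4_tL^\infty_x}\|B\|^2_{L^4_xL^\infty_t}\|\px b\|_{L^\infty_xL^2_t}\lesssim1.\qedhere
\end{aligned}
\]
\end{proof}

The next lemma disproves \cite[Corollary 4.1]{MPP}. It is not used in the proofs of our theorems.

\begin{lemma}\label{false}
For $f=0$, there are solutions of \eqref{B}, arbitrarily small in $H^1\times L^2$, with $\px u_2\notin L^2(Q)$, where $Q:=\{2<t<3,\ |x|<1\}$.
\end{lemma}

\begin{proof}
For real $g\in L^2$, the pair $(\Lambda^{-1}S_+(t)g,S_+(t)g)$ is a solution. If the lemma were false, linearity and the closed graph theorem would give
\[
\|\px S_+(t)g\|_{L^2(Q)}\lesssim\|g\|_{L^2}\qquad\text{for all complex }g\in L^2.
\]
Fix $h$ with $\hat h\in C_c^\infty(-1,1)$ and $\|h\|_{L^2(-1,1)}=1$, and take $g=S_+(-2)(e^{iNx}h)$ with $N$ large. On the support of $\hat g$ we have $|\xi-N|\le1$ and $|\omega(\xi)-\omega(N)|\lesssim N$. Hence, for $0\le t-2\le\eta/N$,
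\[
\big\|\px S_+(t)g-iNe^{i(t-2)\omega(N)}e^{iNx}h\big\|_{L^2}\lesssim1+\eta N.
\]
For $\eta$ small and fixed, and $N$ large, it follows that $\|\px S_+(t)g\|_{L^2(-1,1)}\ge N/2$ at these times. Thus $\|\px S_+(t)g\|^2_{L^2(Q)}\ge\eta N/4\to\infty$, while $\|g\|_{L^2}=\|h\|_{L^2}$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

\subsection{The case $p\ge5$}
Let $X(T):=\int_0^T\|\px f(u_1(s))\|_{L^2}\,ds$. This is a continuous function with $X(0)=0$. By \eqref{duh} and $u_1=\frac12\Lambda^{-1}(w_++w_-)$, on $[0,T]\times\R$ we have
\[
|u_1|\le\int|a_\alpha|\,d\nu(\alpha),\qquad|\px u_1|\le\int|\px a_\alpha|\,d\nu(\alpha),
\]
where the $a_\alpha$ are unit waves. The measure $\nu$ consists of two atoms of masses $\frac12\|w_\pm(0)\|_{L^2}$ and two copies of $\frac12\|\px f(u_1(s))\|_{L^2}\,ds$ on $[0,T]$. Its total mass is $M\le\ve+X(T)$.

Since $p\ge5$, \eqref{f} and \eqref{small} give $|\px f(u_1)|\lesssim|u_1|^4|\px u_1|$. By the H\"older and Minkowski inequalities and Lemma \ref{quintic},
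\[
X(T)\lesssim M^3\iint\|a_\alpha^4\px a_\beta\|_{L^1_tL^2_x}\,d\nu(\alpha)\,d\nu(\beta)\lesssim(\ve+X(T))^5.
\]
For $\ve$ small, continuity yields $X(T)\le\ve$ for all $T$. The integral in \eqref{duh} therefore converges in $L^2$ as $t\to+\infty$. Consequently each of $u_1$, $\px u_1$ and $u_2$ equals $S_+(t)g_++S_-(t)g_-+o(1)$ in $L^2$, for suitable $g_\pm\in L^2$.

It remains to check that $\|S_\pm(t)g\|_{L^2(-ct,ct)}\to0$ for $g\in L^2$. By density we may take $\hat g\in C_c^\infty$. Since $\omega'\ge1$, we have $|x\pm t\omega'(\xi)|\ge(1-c)t$ for $|x|\le ct$. One integration by parts in $\xi$ gives $|S_\pm(t)g(x)|\lesssim1/t$ there, so the norm is $O(t^{-1/2})$. This proves \eqref{full}.

\subsection{Solutions bounded in $H^{3/2}\times H^{1/2}$}
Choose $\chi\in C_c^\infty(-\sigma,\sigma)$ with $0\le\chi\le1$ and $\chi=1$ on $[-c,c]$. For $t\ge1$, set
\[
H(t):=\int\chi\Big(\frac xt\Big)\Big(\frac12\rho-F(u_1)\Big)dx.
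\]
For $\ve$ small, $\frac14\rho\le\frac12\rho-F(u_1)\le\rho$. Hence $H\ge0$, and $\int_1^\infty H\,dt/t<\infty$ by \eqref{cone}. The local form of energy conservation is
\[
\partial_t\big(\tfrac12\rho-F(u_1)\big)=\px\big(u_1u_2-u_2f(u_1)+\px u_1\,\px u_2-u_2\,\px^2u_1\big).
\]
For the mollified functions $u_j^\delta$, it holds with the extra term $u_2^\delta\,\px(f(u_1^\delta)-f(u_1)^\delta)$. This term tends to zero in $L^1_x$, locally uniformly in $t$.

Both first derivatives of $\chi(x/t)$ are $O(1/t)$. Multiplication by $\px(\chi(x/t))$ has norm $O(1/t)$ on $L^2$ and on $H^1$, hence on $H^{1/2}$. We estimate the last two terms of the flux by the duality between $H^{1/2}$ and $H^{-1/2}$, using (b), and the other terms by \eqref{small}. Letting $\delta\to0$, we obtain
\[
|H(t_2)-H(t_1)|\lesssim\log(t_2/t_1),\qquad1\le t_1\le t_2.
\]
Thus $s\mapsto H(e^s)$ is Lipschitz and integrable on $(0,\infty)$, so it tends to zero. Since $H(t)\ge\frac14\int_{|x|<ct}\rho$, we get \eqref{full}. \qed

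\begin{remark}
For the classical integrable equation, $f(s)=s^2$, condition (b) holds whenever the small datum also belongs to $H^2\times H^1$. Indeed, this regularity persists, and differentiation in time shows that
\[
\int\Big((\px^2u_1)^2+(\px u_2)^2+(\px u_1)^2-u_1u_2^2-3u_1(\px u_1)^2-\tfrac13u_1^3+\tfrac13u_1^4\Big)
\]
is conserved. Its cubic and quartic terms are bounded by \eqref{small}. So \eqref{claim} holds for these data.
\end{remark}

\end{document}
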